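\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Tensor RG at high temperature:\\ the optimal exponent and the whole Ising phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider exact renormalization group (RG) transformations of tensor networks on $\Z^d$, in any dimension $d\ge2$. For every scale factor $L\ge2$ and every $\kappa<L$ we construct a transformation that takes a tensor at a small Hilbert-Schmidt distance $\eps$ from the high-temperature fixed point to a tensor at distance at most $\eps^\kappa$. No exponent above $L$ is possible. The exponents known previously were $3/2$ in two dimensions and $16/15$ in three, both for $L=4$. We also treat tensors far from the fixed point, and show that strong spatial mixing is enough to bring a spin system arbitrarily close to it. For the zero-field Ising model this can be done if and only if $\beta<\beta_c$. All our transformations are finite sequences of local tensor identities, with no truncation.
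\end{abstract}

\tableofcontents

\section{Introduction}

This paper answers two questions about the high-temperature fixed point of tensor RG: how fast it can be approached, and from which temperatures it can be reached.

Place a copy of a tensor $A$ with $2d$ legs at each site of $\Z^d$, and contract the legs along the bonds. On a torus of side $n$ this gives a number $Z(A,n)$. The partition function of the Ising model is of this form (Appendix \ref{app:ising}). A tensor RG transformation with scale factor $L$ uses local tensor identities to turn this network into the network of a tensor $\calN A'$ on $L\Z^d$, where $\calN$ is a scalar. Thus
\begin{equation}\label{Z}
Z(A,Ln)=\calN^{\,n^d}Z(A',n).
\end{equation}
Indices run over $0,1,2,\ldots$, and the scalar is chosen so that $A'$ is \emph{normalized}, meaning $A'_{0\ldots0}=1$. The high-temperature fixed point $A_*$ is the normalized tensor whose other components all vanish. We write $A=A_*+\delta A$.

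Kennedy and Rychkov \cite{KR} found a transformation with $d=2$ and $L=4$ for which
\begin{equation}\label{KR}
\|\delta A'\|\le C\|\delta A\|^{3/2}
\end{equation}
near $A_*$. Ebel \cite{Ebel} obtained the exponent $16/15$ for $d=3$ and $L=4$. We know of no such result for $d\ge4$. As for the size of the basin, Ebel, Kennedy and Rychkov \cite{EKR} proved with computer assistance that the 2D Ising tensor flows to $A_*$ for $\beta\le0.12$, whereas $\beta_c\approx0.44$.

An exponent can always be raised by iterating, so it has to be compared with the scale factor. Our results are as follows.
\begin{enumerate}
\item In every dimension and for every $L\ge2$, any exponent $\kappa<L$ can be achieved, and no exponent $\kappa>L$ can (Theorem \ref{main}). In particular, $3/2$ in \eqref{KR} may be replaced by any number below $4$, at the same scale factor.
\item Every nearest-neighbor spin system with finitely many spin values, positive weights and strong spatial mixing can be brought into the domain of the first result. This covers the Ising model for all $\beta<\beta_c$ in every dimension, and in zero field that range is sharp (Theorem \ref{global}).
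\end{enumerate}

Here is the idea behind the first result. Expand the network according to the set of bonds that carry a nonzero index. Each vertex of this graph contributes a factor $\eps=\|\delta A\|$, so we would like every block that meets the graph to receive about $L$ such factors. Two things prevent this. The graph has small components, which we cancel by counterterms. Also, a large component may be badly placed: a path that zigzags along the boundary between two rows of blocks meets two new blocks every $L+1$ steps. However, a given bond crosses a block boundary for only one out of $L$ shifts of the block grid. We therefore let each part of the graph choose its own shift. The main work is to make this choice by a local rule and to implement it by exact tensor identities.

Section \ref{sec:local} proves the first result and Section \ref{sec:global} the second. Section \ref{sec:concl} lists what remains open. Appendix \ref{app:ising} collects facts about the Ising model. Appendix \ref{app:cluster} proves the two sharpness statements. Appendix \ref{app:prior} discusses earlier work and the origin of the techniques.

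\section{Optimal convergence to the fixed point}\label{sec:local}

Our tensors are real or complex arrays with finite or countable index sets, and have finite Hilbert-Schmidt norm $\|T\|=(\sum|T_{i_1i_2\ldots}|^2)^{1/2}$. Networks are periodic, with finitely many tensors per site, and no tensor is contracted with itself. By the Cauchy-Schwarz inequality, the contraction of finitely many tensors has norm at most the product of their norms.

A \emph{local move} replaces finitely many tensors by another finite network with the same external legs and the same contraction. Gauge transformations, disentanglers, splittings and regroupings, which are the operations of \cite{KR}, are all made of local moves. A \emph{round} performs one move at all its translates under a sublattice, the replaced groups being disjoint. Two networks are \emph{equivalent} if finitely many rounds lead from one to the other. A \emph{tensor RG transformation with scale factor $L$} is an equivalence between the network of $A$ on $\Z^d$ and that of $\calN A'$ on $L\Z^d$, with $\calN\ne0$ and $A'$ normalized. It implies \eqref{Z} for all multiples $n$ of some fixed integer.

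We will often make a move at all places in the network. In each case the move remains valid whichever of the other moves have already been made, so this takes finitely many rounds. Such moves can also be made one at a time on a torus, so our transformations satisfy \eqref{Z} for all large $n$.

Fix $d$ and $L$, and let $A$ be normalized with $\|\delta A\|\le\eps$, where $\eps>0$ is small. The transformation will consist of a filtering step, $d$ shifting steps and a blocking step. All combinatorial data below, and all constants in $O(\cdot)$, are independent of $A$ and $\eps$.

\subsection{Labelled networks}

A \emph{labelled network} is an $L\Z^d$-periodic network whose vertices sit at sites of $\Z^d$ and whose bonds join vertices at equal or neighboring sites. It has the following extra structure. The index set of each bond is divided into finitely many classes, called \emph{labels}, and the label $0$ consists of the index $0$ alone. A \emph{state} of a vertex is a choice of labels on its bonds. Each vertex has a list of \emph{allowed} states, outside which its tensor vanishes. The zero state is allowed, and there the tensor equals $1$.

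The network has \emph{order} $a$, where $a$ is a real function of the nonzero allowed states, if the part of the tensor in each such state has norm $O(\eps^{a})$.

A \emph{configuration} is a labelling of all bonds that puts every vertex in an allowed state. Bonds with nonzero labels, and their ends, are \emph{active}. They form the \emph{active graph}. A \emph{local function} assigns a value to each active vertex, or each oriented active bond, of each configuration. It must commute with translations by $L\Z^d$, and it may depend only on the states within a bounded distance \emph{measured in the active graph}. Such a function takes finitely many values. For a finite set $U$ of active vertices, $\partial U$ is the set of active bonds with exactly one end in $U$. We write $\Delta$ for the largest degree of a vertex of the network.

A \emph{window} of side $m$ is a translate of $\{1,\ldots,m\}^d$. Its \emph{cells} are the components of the graph induced by the active graph on the vertices sitting in the window. Each site lies in $m^d$ windows. The windows form $m^d$ periodic tilings of $\Z^d$, and a given bond joins different windows in at most a fraction $1/m$ of these tilings.

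We need three lemmas. The first lets a tensor read off local functions.

\begin{lemma}\label{lem:refine}
Given finitely many local functions, a labelled network is equivalent to one on the same graph with the following properties.
\begin{enumerate}
\item[(i)] Every new label lies over an old one. Every new allowed state lies over an old allowed state and has the same tensor. This gives a bijection of configurations that preserves the active graph.
\item[(ii)] The label of an active bond determines the given functions on that bond and at its ends.
\item[(iii)] Every label and every allowed state occurs in some configuration.
\end{enumerate}
\end{lemma}

\begin{proof}
On a bond $vw$, replace each index $i\ne0$ by the triples $(i,p,p')$, where $p$ and $p'$ are old states of $v$ and $w$. Let the tensor at $v$ vanish unless $p$ is its actual old state, and likewise at $w$. The contraction along the bond is unchanged. Do this on all bonds, and repeat $k$ times. The label of an active bond then reports the original states within distance $k-1$ of its ends in the active graph. The report is correct whenever the vertices within that distance are in allowed states. For large $k$ this gives (i) and (ii).

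Suppose that an allowed state of $v$ occurs in no configuration. By compactness, there is a finite set of vertices around $v$ on which it cannot be extended by allowed states. Setting that part of the tensor to zero does not change the contraction of this set, so it is a local move. Remove all such states, and then all unused labels.
\end{proof}

The second lemma moves powers of $\eps$ along the active graph. It says that it is enough to have the desired order on average.

\begin{lemma}\label{lem:reweight}
Suppose a labelled network has order $a$. Let $a'$ be a local function such that
\begin{equation}\label{average}
\sum_{v\in U}\big(a'(v)-a(v)\big)\le C|\partial U|
\end{equation}
for a constant $C\ge0$, all configurations and all finite sets $U$ of active vertices. Then for any $\eta>0$, a refinement as in Lemma \ref{lem:refine} followed by a diagonal gauge transformation gives a network of order $a'-\eta$.
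\end{lemma}

\begin{proof}
A flow $J$ is an antisymmetric function of oriented active bonds, and $\dv J(v)$ is its sum over the bonds leaving $v$. Let $K$ be a cell of a window $Q$ of side $m$, and let $b_Q(v)$ be the number of active bonds from $v$ that leave $Q$. By \eqref{average}, the function $f=a'-a-Cb_Q$ has mean $\bar f\le0$ on $K$. As $K$ is connected, there is a flow on $K$ with divergence $f-\bar f\ge f$. Let $J_{Q,K}$ be the one of least $\ell^2$ norm. Then $J=m^{-d}\sum_{Q,K}J_{Q,K}$ is a local function, and
\[
a+\dv J\ge a'-C\Delta/m\ge a'-\eta
\]
for large $m$. Apply Lemma \ref{lem:refine} to $J$ and $a'$. Then multiply the tensor at each $v$ by $\eps^{J(e)}$ for every active bond $e$, oriented away from $v$. The factors at the two ends of a bond cancel, so this is a gauge transformation. The new order is $a+\dv J$, and by (iii) the last inequality holds in every nonzero allowed state.
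\end{proof}

The third lemma will choose the shifts. We want a slowly varying choice that does almost as well as the average constant choice. We cannot optimize separately in the windows of one tiling, since that would destroy $L\Z^d$-periodicity. Instead we optimize in all windows and take the maximum. Let $\mathcal C=\{0,\ldots,L-1\}$, and write $w\sim v$ for neighbors in the active graph.

\begin{lemma}\label{lem:shift}
Let $f_v(\alpha)$, $\alpha\in\mathcal C$, be real local functions with $\sum_\alpha f_v(\alpha)=0$, and let $M,\eta>0$. For a function $t$ from the active vertices to $\mathcal C$, put
\[
h_v(t)=f_v(t(v))+M\sum_{w\sim v}|t(v)-t(w)|.
\]
There is a local function $t$ such that $\sum_{v\in U}h_v(t)\le\eta|U|+O(|\partial U|)$ for all configurations and all finite sets $U$ of active vertices.
\end{lemma}

\begin{proof}
For finitely supported $t$ let $E(t)=\sum_v(h_v(t)-h_v(0))$. Denote the pointwise maximum and minimum by $\vee$ and $\wedge$. The inequality
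\begin{equation}\label{submod}
E(t\vee t')+E(t\wedge t')\le E(t)+E(t')
\end{equation}
holds term by term. Use windows of side $m$. For a cell $K$, the minimizers of $E$ among functions supported in $K$ are closed under $\vee$ by \eqref{submod}. Let $t_K$ be the largest one. For any finitely supported $t'$, the function $t'\wedge t_K$ is supported in $K$, so \eqref{submod} gives
\begin{equation}\label{improve}
E(t'\vee t_K)\le E(t').
\end{equation}
Define $t$ as the maximum of $t_K$ over all cells of all windows. Cells have bounded size, so $t$ is local.

Given $U$, let $t^U$ be the maximum of $t_K$ over the cells $K\subset U$. It vanishes outside $U$, and it equals $t$ on $U$ except within a bounded distance of $\partial U$. Hence
\begin{equation}\label{hU}
\sum_{v\in U}h_v(t)=E(t^U)+\sum_{v\in U}f_v(0)+O(|\partial U|).
\end{equation}
Fix a tiling, and let $\mathcal K$ be the set of its cells contained in $U$. They are disjoint and cover all but $O(|\partial U|)$ vertices of $U$. Using \eqref{improve}, and then \eqref{submod} with $E(0)=0$, we get
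\[
E(t^U)\le E\Big(\bigvee_{K\in\mathcal K}t_K\Big)\le\sum_{K\in\mathcal K}E(t_K).
\]
Comparing $t_K$ with the constants on $K$ gives
\[
E(t_K)\le\frac1L\sum_{\alpha\in\mathcal C}E(\alpha\one_K)\le-\sum_{v\in K}f_v(0)+ML|\partial K|.
\]
So \eqref{hU} is at most $ML\sum_{K\in\mathcal K}|\partial K|+O(|\partial U|)$. The average of $\sum_{K\in\mathcal K}|\partial K|$ over the tilings is at most $\Delta|U|/m$. Take $m\ge ML\Delta/\eta$.
\end{proof}

\subsection{Conditions on the intermediate networks}

After $j$ shifting steps, the vertices will be the pairs $(x,s)$ with $x\in\Z^d$, $s\in\mathcal C^d$ and $s_i=0$ for $i>j$. The vertex $(x,s)$ sits at $x$. Its \emph{image} in the coarse lattice is
\[
\pi(x,s)=\lfloor (x+s)/L\rfloor,
\]
with the integer part taken in each coordinate. There are two kinds of bonds, and at most one bond between any two vertices. \emph{Lattice bonds} join vertices at neighboring sites. \emph{Links} join vertices at the same site and have finite index sets. In particular $\Delta$ is bounded in terms of $d$ and $L$.

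A lattice bond is \emph{regular} if its ends have the same $s$. A link is regular if the values of $s$ at its ends differ in just one coordinate. An active vertex is \emph{defective} if one of its active bonds is not regular.

For $0\le j\le d$ and $\eta,P>0$, we say that a labelled network of this form satisfies $\mathrm S_j(\eta,P)$ if the following hold for windows of some side $q\ge1/\eta$.
\begin{itemize}
\item[\bf(a)] The ends of each lattice bond have equal or neighboring images.
\item[\bf(b)] For each window $Q\ni x$, each nonzero allowed state of $(x,s)$ specifies an integer \emph{height}. It also either declares the vertex a \emph{root}, or selects one of its active lattice bonds as a \emph{pointer}. The pointer leads to a vertex in $Q$. In any allowed state of that vertex with the same label on the pointer, its height for $Q$ is strictly smaller.
\item[\bf(c)] The network has order
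\begin{equation}\label{order}
a_j=\ell_j+P\,\one_{\rm defective}-\eta,\qquad \ell_j=q^{-d}\sum_{Q\ni x}\ell_j(Q).
\end{equation}
Here $\ell_j(Q)=L$ if $(x,s)$ is a root for $Q$. If its pointer goes along the $i$th axis to the site $y$, then
\[
\ell_j(Q)=\begin{cases}1,&i>j,\\ L\,\one[\pi(y,s)\ne\pi(x,s)],&i\le j.\end{cases}
\]
\end{itemize}
Thus a pointer is worth one factor of $\eps$ at the start. At the end it is worth $L$ factors if it crosses a block boundary, and none otherwise.

\subsection{Filtering step}

\begin{proposition}\label{prop:filter}
For any $\eta,P>0$ and all sufficiently small $\eps$, the network of $A$ is equivalent to a network satisfying $\mathrm S_0(\eta,P)$, up to nonzero scalar factors.
\end{proposition}

\begin{proof}
Choose an integer $q\ge2L(2d+1)/\eta$. Call a connected subgraph $X$ of $\Z^d$ \emph{small} if its number of vertices $|X|$ lies between $2$ and $q$. We first remove the small components of the active graph.

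For each small $X$ we superimpose a \emph{counterterm} on the network. It adds a binary index to each bond of $X$ and a factor to each vertex of $X$. The factor is $1$ if these indices at the vertex are all $0$, is $\eps$ if they are all $1$, and vanishes otherwise. At the lexicographically first vertex of $X$ we use $g_X\eps^{1-|X|}$ in place of $\eps$. Since $X$ is connected, the counterterm is either off, with weight $1$, or on, with weight $g_X$. Inserting it together with the scalar $(1+g_X)^{-1}$ is a local move. The label of a bond records its binary indices and whether its original index is nonzero. The allowed states are those in which the indices of each counterterm agree.

For a finite set of bonds $Y$, let $W(Y)$ be the total weight of the index assignments whose active bonds are exactly $Y$. Then $W(\emptyset)=1$, and $W$ is multiplicative over components. By induction on the number of bonds, we choose $g_X$, invariantly under translations, so that
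\begin{equation}\label{W0}
W(X)=0,\qquad g_X=O(\eps^{|X|})\qquad\text{for all small }X.
\end{equation}
Let $W_0$ be the part of $W(X)$ in which the counterterm $X$ is off. It involves only counterterms already chosen. Each vertex of $X$ carries a part of $\delta A$ or a counterterm that is on, so $W_0=O(\eps^{|X|})$. When the counterterm $X$ is on, the other indices may activate any subset of the bonds of $X$. Nonempty proper subsets contribute zero by induction. Hence $W(X)=W_0+g_X(1+W_0)$, and $g_X=-W_0/(1+W_0)$ satisfies \eqref{W0}. The resulting network has order $1$.

By Lemma \ref{lem:refine}, we may let each active vertex report its component whenever that component is small. For each small $X$, delete the states that report $X$. To see that this is a local move, contract a large box around $X$. In the deleted terms $X$ is a component of the active graph. Their sum therefore contains the factor $W(X)=0$, whatever has been deleted for other small graphs. After these moves no configuration has a small component.

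In each cell of each window of side $q$, let the root be the lexicographically first vertex, and let the height be the distance to the root within the cell. Let the pointer go to the lexicographically first neighbor in the cell with smaller height. After another use of Lemma \ref{lem:refine}, (b) holds. Condition (a) is clear, and no vertex is defective.

We have $\ell_0=1+(L-1)\rho$, where $\rho(v)$ is the fraction of the windows containing $v$ for which $v$ is a root. Fix $U$ and a tiling, and count the cells with root in $U$. At most $|\partial U|$ of them are not contained in $U$. Among the rest, at most $|U|/q$ have more than $q$ vertices. Each remaining cell has an active bond leaving its window, since there are no small components. Averaged over the tilings, the number of these cells is at most $2d|U|/q$. So
\[
\sum_{v\in U}\rho(v)\le(2d+1)|U|/q+|\partial U|.
\]
Thus $a=1$ and $a'=\ell_0-\eta/2$ satisfy \eqref{average}. Lemma \ref{lem:reweight}, with $\eta/2$, gives (c).
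\end{proof}

\subsection{Shifting step}

\begin{proposition}\label{prop:shift}
Let $1\le j\le d$ and $\eta,P>0$. There is a $P'$, depending only on $d,L,P$, such that any network satisfying $\mathrm S_{j-1}(\eta/3,P')$ is equivalent to one satisfying $\mathrm S_j(\eta,P)$.
\end{proposition}

\begin{proof}
Let $N=N(d,L)$ bound the number of vertices within distance $2^d+1$ of a vertex, and set $P'=(P+L)N$.

\medskip\noindent\emph{1. Choosing the shift.}
For an active vertex $v=(x,s)$, let $f_v(\alpha)$ be the value of $\ell_j-\ell_{j-1}$ obtained by putting $s_j=\alpha$. Only pointers along the $j$th axis contribute. Each of them crosses a block boundary for exactly one $\alpha$. Hence $\sum_\alpha f_v(\alpha)=0$ and $-1\le f_v\le L-1$. Let $t$ be given by Lemma \ref{lem:shift}, with $M=P'$ and with $\eta/3$ in place of $\eta$. Call an active vertex \emph{bad} if it is defective or if $t$ changes across one of its active bonds.

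\medskip\noindent\emph{2. Correcting the shift.}
To preserve (a) we must modify $t$. Call an active lattice bond \emph{frozen} if the images of its ends differ in a coordinate other than $j$. Put $\tilde t(v)=0$ if $v$ is bad or is joined to a bad vertex by frozen bonds. Otherwise put $\tilde t(v)=t(v)$. Then $\tilde t$ takes the same value at the two ends of each frozen bond.

Along a frozen path without bad vertices, $s$ is constant, and every step crosses a block boundary of the grid shifted by $s$. Since $L\ge2$, each coordinate of $x$ takes at most two values on such a path, so the path visits at most $2^d$ vertices. It follows that $\tilde t$ is a local function, and that it differs from $t$ only within distance $2^d$ of a bad vertex.

We claim that (a) still holds on active lattice bonds if we put $s_j=\tilde t$ at each end. On a bond that is not frozen, only the $j$th coordinates of the new images can differ. They differ by at most $1$, because the two values of $x_j+\tilde t$ differ by at most $L$. On a frozen bond we must check that the $j$th coordinates, which were equal by (a), stay equal. If the bond is not along the $j$th axis, its ends have the same $x_j$ and the same $\tilde t$. If it is along the $j$th axis, it can be frozen only by being irregular. Then both ends are bad and $\tilde t=0$ there, so the images do not move. This proves the claim.

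\medskip\noindent\emph{3. Reweighting.}
Let $\mathcal D$ be the set of active vertices that are defective or have an active bond across which $\tilde t$ changes. Put
\[
a'(v)=\ell_{j-1}(v)+f_v(\tilde t(v))+P\,\one_{\mathcal D}(v)-2\eta/3.
\]
The quantity $f_v(\tilde t(v))-f_v(t(v))+P\one_{\mathcal D}(v)$ is at most $L+P$, and it vanishes unless $v$ is within distance $2^d+1$ of a bad vertex. So its sum over $U$ is at most $P'$ times the number of bad vertices in $U$, plus $O(|\partial U|)$. Also
\[
\one_{\rm bad}(v)\le\one_{\rm defective}(v)+\sum_{w\sim v}|t(v)-t(w)|.
\]
The present order is $a=\ell_{j-1}+P'\one_{\rm defective}-\eta/3$. Therefore
\[
\sum_{v\in U}\big(a'(v)-a(v)\big)\le\sum_{v\in U}\big(h_v(t)-\eta/3\big)+O(|\partial U|)\le O(|\partial U|).
\]
By Lemma \ref{lem:reweight} we can achieve the order $a'-\eta/3$. By Lemma \ref{lem:refine} we can also arrange that each nonzero label determines $\tilde t$ at both ends of its bond, and that (iii) holds.

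\medskip\noindent\emph{4. Splitting the vertices.}
Replace each bond by parallel bonds indexed by pairs $(\alpha,\alpha')\in\mathcal C^2$. The bond $(\alpha,\alpha')$ carries the index $0$ and those old indices for which $\tilde t$ has the values $\alpha,\alpha'$ at the two ends. We omit it if there are no such indices. An old nonzero index is represented by putting it on its own new bond and $0$ on the parallel ones. The tensors vanish on all other nonzero combinations.

The tensor at $v$ is now a sum of its zero state and of parts $T_\alpha$, $\alpha\in\mathcal C$. In $T_\alpha$ at least one bond is active, and all active bonds have the value $\alpha$ at $v$. Replace $v=(x,s)$ by $L$ copies, the copy $\alpha$ having $s_j=\alpha$. This copy receives the bonds with value $\alpha$ at $v$, and its tensor is the zero state plus $T_\alpha$.

We must still prevent two copies from being used at once. Join each pair of copies $\alpha<\alpha'$ by a link with indices $0,1$. The index $0$ has no effect. The index $1$ is allowed at a copy only in its nonzero part ($T_\alpha$ or $T_{\alpha'}$), and it multiplies the tensor of the copy $\alpha$ by $-1$. If two copies are both in their nonzero parts, the sum over their link gives $1-1=0$. Otherwise all new links at $v$ carry the index $0$. So contracting the copies returns the tensor at $v$, and the splitting is a local move.

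It remains to check $\mathrm S_j(\eta,P)$. Condition (a) follows from the claim in part 2, since every label occurred in a configuration before the splitting. Each nonzero allowed state of a copy lies over a nonzero allowed state of $v$ and inherits its heights, roots and pointers. This gives (b). The new links are regular, and a regular bond stays regular if $\alpha=\alpha'$. So a copy can be defective only if the underlying state puts $v$ in $\mathcal D$. Hence $a'-\eta/3\ge a_j$, which gives (c).
\end{proof}

\subsection{Blocking step}

\begin{proposition}\label{prop:block}
There is a $P=P(d,L)$ with the following property. If $\eta<1/(2L)$, a network satisfying $\mathrm S_d(\eta,P)$ is equivalent to the network on $L\Z^d$ of a tensor $A_*+O(\eps^{\kappa'})$, where
\[
\kappa'=L(1-2L\eta)^d-L^{2d}\eta.
\]
\end{proposition}

\begin{proof}
Take $P\ge(\Delta d+1)L$. Assign each vertex to its image, so that each coarse site receives $L^{2d}$ vertices. Lattice bonds and regular links join equal or neighboring coarse sites.

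The ends of an irregular link have images that differ by at most $1$ in each coordinate. Route such a link along a shortest coarse path, chosen periodically. At each intermediate site insert the matrix $\operatorname{diag}(1,\eps^L,\ldots,\eps^L)$, and compensate by a factor $\eps^{-L}$ on the nonzero indices at one end of the link. Links have finite index sets, so the active part of each inserted matrix has norm $O(\eps^L)$. The compensation affects only defective states, and their order remains at least $L-\eta$.

Now contract all tensors assigned to a coarse site $z$, and expand the result according to their states. This is a finite sum, and the term in which all states are zero is $A_*$. Consider any other term. Each active vertex has order at least $-\eta$. If a vertex is defective or an inserted matrix is active, the term is $O(\eps^{L-L^{2d}\eta})$.

Otherwise let $U\ne\emptyset$ be the set of active vertices assigned to $z$. Their sites lie in a cube of side $2L$, which is contained in at least $(q-2L)^d$ windows. For each such window $Q$, take a vertex of $U$ with the least height. Either it is a root, or by (b) its pointer leads to a vertex not assigned to $z$. The pointer is regular, so in both cases $\ell_d(Q)=L$ at this vertex. Hence
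\[
\sum_{v\in U}a_d(v)\ge L(1-2L/q)^d-\eta|U|\ge\kappa'.
\]
Finally, merge the bonds between each pair of neighboring coarse sites. Embed the resulting index set in $\{0,1,2,\ldots\}$, sending the zero index to $0$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Let $d\ge2$ and $L\ge2$ be integers.
\begin{enumerate}
\item For every $\kappa<L$ there is an $\eps_0>0$ such that each normalized tensor $A=A_*+\delta A$ with $\|\delta A\|\le\eps_0$ admits a tensor RG transformation with scale factor $L$ for which
\[
\|\delta A'\|\le\|\delta A\|^{\kappa}.
\]
\item There is an $\eps_1=\eps_1(d)>0$ with the following property. For each $\eps\in(0,1)$ there is a normalized $A$ with $\|\delta A\|=\eps$ such that every tensor RG transformation of $A$ with scale factor $L$ has
\[
\|\delta A'\|\ge\eps_1\|\delta A\|^{L}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In part 1 we may assume $\kappa>0$ and $\eps=\|\delta A\|>0$. Choose $\eta$ so small that $\kappa'>\kappa$. Apply Proposition \ref{prop:filter}, then Proposition \ref{prop:shift} for $j=1,\ldots,d$, and then Proposition \ref{prop:block}, choosing their parameters in the reverse order. The scalars are absorbed into $\calN$. After dividing by the $0\ldots0$ component we have $\|\delta A'\|=O(\eps^{\kappa'})$, which is at most $\eps^\kappa$ for small $\eps$. Part 2 is proved in Appendix \ref{app:lower}.
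\end{proof}

For $1<\kappa<L$ the transformation can be iterated, and after $n$ steps the distance to $A_*$ is at most $\|\delta A\|^{\kappa^n}$.

\begin{remark}
Real tensors are mapped to real tensors. If $\eps$ is held fixed, as in \cite{KR2,Ebel}, we get a map on the ball $\|\delta A\|<\eps$ with $\|\delta A'\|\le\eps^\kappa$. This map is analytic in $\delta A$, because it uses only bounded multilinear operations and division by scalars close to $1$.
\end{remark}

\section{Convergence from the whole high-temperature phase}\label{sec:global}

Consider spins $\sigma_x$ in a finite set $\Omega$, with weight $\prod_{x,i}W_i(\sigma_x,\sigma_{x+e_i})$, where the $e_i$ are the unit vectors and $W_i>0$. Let $\mu_\Lambda^\tau$ be the Gibbs measure in a finite set $\Lambda$ with boundary condition $\tau$. In this section $|\cdot|$ on $\Z^d$ is the maximum norm. We assume \emph{strong spatial mixing}: there are $C,c>0$ such that
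\begin{equation}\label{SSM}
|\mu_\Lambda^\tau(\sigma_x=\omega)-\mu_\Lambda^{\tau'}(\sigma_x=\omega)|\le Ce^{-cr}
\end{equation}
for all finite $\Lambda\ni x$, all $\omega\in\Omega$, and all $\tau,\tau'$ that agree at the sites $y\notin\Lambda$ with $|y-x|<r$. There is no smallness assumption.

It is convenient to describe networks by \emph{variables} with finitely many values and \emph{factors} that each depend on finitely many variables. A variable shared by several factors stands for a Kronecker delta tensor joining them. One may replace a finite product of factors, summed over some variables that occur nowhere else, by any equal expression of the same kind. This is a local move on those factors and their delta tensors.

We use two steps. The first produces independent variables coupled by factors that are uniformly close to $1$. This does not yet give a small Hilbert-Schmidt norm, because the variables take very many values and are shared by many factors. The second step reduces the amount of information that has to cross block boundaries.

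\subsection{Sampling step}

\begin{proposition}\label{prop:sample}
Assume \eqref{SSM}. For every large integer $r$, the spin network is equivalent, up to positive scalars, to a $2r\Z^d$-periodic network
\begin{equation}\label{indep}
\sum_u\prod_x\nu_x(u_x)\prod_y\big(1+g_y(u)\big).
\end{equation}
Here $\nu_x$ is a probability distribution on at most $D=|\Omega|^{(2r)^d}$ values, $g_y$ depends only on the $u_x$ with $|x-y|\le R=(2^d+2)r$, and $\sup|g_y|=O(r^de^{-cr})$.
\end{proposition}

\begin{proof}
Tile $\Z^d$ by cubes of side $r$, and give them $2^d$ colors according to the parities of their positions. Order the residue classes modulo $2r$ first by color and then by position within the cube. Let the \emph{rank} $k(x)$ be the place of the class of $x$ in this order. The \emph{parents} of $x$ are the sites of lower rank in the ball $\{y:|y-x|<r\}$. Fix $o\in\Omega$. Let $p_x(\sigma)$ be the conditional probability of $\sigma_x$ given the spins of its parents, in the Gibbs measure on this ball with boundary condition $o$.

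Insert $p_x\cdot p_x^{-1}$ at every site. Let $F$ range over the factors $W_i$ and $p_x^{-1}$. Write $\nabla_yF(\sigma)$ for $F(\sigma)$ divided by its value when $\sigma_y$ is replaced by $o$. We claim that, uniformly in $\sigma$ and $y$,
\begin{equation}\label{grad}
\log\prod_F\nabla_yF(\sigma)=O(r^de^{-cr}).
\end{equation}
Let $\Lambda=\{x:|x-y|<2r\}$, and order it by rank, breaking ties arbitrarily. The chain rule writes $\mu_\Lambda^\sigma(\sigma)$ as $\prod_{x\in\Lambda}\hat p_x(\sigma)$, where $\hat p_x$ is the conditional probability of $\sigma_x$ given the earlier spins. So the product in \eqref{grad} equals $\prod_{x\in\Lambda}\nabla_y(\hat p_x/p_x)$. All these conditional probabilities are bounded below by a positive constant depending only on $d$ and the $W_i$.

If $|x-y|<r$, the ball around $x$ lies in $\Lambda$, and the earlier sites in it are exactly the parents of $x$. Then $\hat p_x$ and $p_x$ are averages of Gibbs probabilities whose boundary conditions agree inside this ball. By \eqref{SSM}, $\log(\hat p_x/p_x)=O(e^{-cr})$. If $|x-y|\ge r$, then $\nabla_yp_x=1$, and $\log\nabla_y\hat p_x=O(e^{-cr})$ by \eqref{SSM}. Summing over $x\in\Lambda$ proves \eqref{grad}.

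Let $\sigma^{(k)}$ be $\sigma$ with all spins of rank above $k$ replaced by $o$. The spins in any one factor $F$ have distinct ranks. Telescoping gives
\[
F(\sigma)=F(\sigma^{(0)})\prod_y\nabla_yF(\sigma^{(k(y))}),
\]
where $F(\sigma^{(0)})$ is a constant. Regroup these factors into $1+g_y=\prod_F\nabla_yF(\sigma^{(k(y))})$. Up to scalars, the weight is now $\prod_xp_x\prod_y(1+g_y)$. The function $g_y$ depends on the spins within distance $2r$ of $y$, and it has the required bound by \eqref{grad}.

For each value of the parent spins, divide $[0,1)$ into consecutive intervals with lengths given by $p_x$. Let $u_x$ range over the intervals of the common refinement of these partitions, and let $\nu_x(u_x)$ be the length of $u_x$. There are at most $D$ intervals, and
\[
p_x(\sigma)=\sum_{u_x}\nu_x(u_x)\,\one[\sigma_x=\psi_x(u_x,\text{parent spins})]
\]
for a function $\psi_x$. A parent lies in the same cube or in an adjacent cube (diagonals included) of lower color. So all ancestors of $x$ lie within distance $2^dr$, and finitely many of the indicators determine $\sigma_x$ as a function of the $u$'s within that distance. Substitute these functions in each $g_y$. The spins then occur only in the indicators. Summing them out in order of decreasing rank leaves \eqref{indep}.
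\end{proof}

\subsection{Compression step}

\begin{proposition}\label{prop:compress}
Consider an $L\Z^d$-periodic network of the form \eqref{indep}, with parameters $D$ and $R\ge1$, and with $\sup|g_y|\le\theta$ for some $\theta>0$. Suppose that $L$ is even and
\[
L\ge4R(2R+1)^d\max(1,\log D),\qquad \lambda:=e\,(3L)^d\,\theta^{1/15^d}\le\tfrac12.
\]
Then it is equivalent to the network on $L\Z^d$ of a normalized tensor $A'$ with
$\|\delta A'\|\le(1+2\lambda)^{5^d}-1$.
\end{proposition}

\begin{proof}
Write $1+g_y=\sum_{n_y\in\{0,1\}}g_y^{n_y}$, and let $S=\{y:n_y=1\}$. The \emph{support} of $y$ is the set of sites within distance $R$ of $y$. Let $B_v=Lv+\{0,\ldots,L-1\}^d$. Let $N_v$ be the union of the blocks $B_w$ with $|w-v|\le1$, and put $S_v=S\cap N_v$.

\medskip\noindent\emph{1. Records.}
Say that a cube \emph{cuts} $y$ if the support of $y$ meets both the cube and its complement. Consider the cubes obtained by enlarging $B_v$ by $0,1,\ldots,L/2$ on all sides. They cut only points of $N_v$, and each point is cut by at most $2R$ of them. Let $C_v$ be the smallest of them that cuts at most $4R|S_v|/L$ points of $S_v$. Let $Y_v\subset N_v$ be the union of the supports of those points. Both $C_v$ and $Y_v$ are determined by $S_v$.

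Introduce a new variable, the \emph{record} $\xi_v=(S_v,u|_{Y_v})$, together with the indicator that it agrees with $n$ and $u$. The number of records with $|S_v|=k$ is at most
\begin{equation}\label{count}
(3L)^{dk}\,D^{(2R+1)^d\,4Rk/L}\le\big(e\,(3L)^d\big)^k.
\end{equation}
In particular there is just one \emph{empty} record.

\medskip\noindent\emph{2. Summing out the old variables.}
Call a site \emph{public} if it belongs to some $Y_w$. The \emph{owner} of a site is the lexicographically first $v$ for which $C_v$ contains it. If $y\in S$ is cut by some $C_w$, its whole support is public. If not, all sites of its support have the same owner.

Each site lies in $3^d$ of the sets $N_v$. So we can regroup the factors $g_y^{n_y}$ into a factor $\theta^{|S_v|/3^d}$ for each record and the factors
\[
G_v=\prod_{y\in S\text{ owned by }v}g_y/\theta,\qquad |G_v|\le1.
\]
Fix $n$ and the records. The non-public variables $u_x$ on which $G_v$ depends are owned by $v$. No other $G_w$ depends on them, and neither do the indicators. We may therefore replace $G_v$ by its $\nu$-average over them. This is a local move, in which we sum over the $u_x$ with $x\in N_v$. The public variables in $G_v$ can be read from the records. So the averaged $G_v$ can be written as a function of the $\xi_w$ with $|w-v|\le2$, and we set it to zero when these are inconsistent.

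Once this is done for all $v$, the variables $n_x$ and $u_x$ occur only in $\nu_x$ and in the indicators, which factorize over sites. Summing over them for $x\in B_v$ gives a factor in $[0,1]$. It depends on the $\xi_w$ with $|w-v|\le1$, and equals $1$ if these are empty.

\medskip\noindent\emph{3. The new tensor.}
Divide each factor $\theta^{|S_w|/3^d}$ equally among the $5^d$ points $v$ with $|v-w|\le2$. We now have one factor $T_v$ for each $v$, depending on the records within distance $2$. It equals $1$ if they are all empty, and
\[
|T_v|\le\prod_{|w-v|\le2}\theta^{|S_w|/15^d}.
\]
Let each bond $vv'$ carry copies of the records within distance $2$ of both its ends, with the index $0$ meaning that all are empty. Every record needed at $v$ appears on at least one of its bonds. Let $A'$ equal $T_v$ when the copies at $v$ agree, and $0$ otherwise. The points that use a given record form a connected cube, so all its copies are forced to agree, and this replacement is made of local moves. The tensor $A'$ is normalized. Bounding the norm by the sum of absolute values and using \eqref{count}, we get
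\[
\|\delta A'\|\le\Big(1+\sum_{k\ge1}\lambda^k\Big)^{5^d}-1\le(1+2\lambda)^{5^d}-1.\qedhere
\]
\end{proof}

\subsection{Second main result}

\begin{theorem}\label{global}
Let $d\ge2$.
\begin{enumerate}
\item Suppose a spin system satisfies \eqref{SSM}. For every $\eps>0$ there is an $L$ such that its network is equivalent to the network of $\calN A'$ on $L\Z^d$, with $\calN>0$, $A'$ normalized and $\|\delta A'\|\le\eps$. After one such step, the iterates of the transformation in Theorem \ref{main}, with any scale factor and any admissible $\kappa>1$, converge to $A_*$ if $\eps$ is small enough.
\item Part 1 applies to the ferromagnetic Ising model for every $0\le\beta<\beta_c(d)$ and every magnetic field.
\item In zero field and for $\beta\ge\beta_c(d)$, every tensor RG transformation of the Ising tensor has $\|\delta A'\|>\eps_1(d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:sample}. The first condition of Proposition \ref{prop:compress} holds for a multiple $L$ of $2r$ with $L=O(r^{2d+1})$. We may take $\theta=O(r^de^{-cr})$, so $\lambda\to0$ as $r\to\infty$. This proves part 1. Part 2 is checked in Appendix \ref{app:ising}, and part 3 is proved in Appendix \ref{app:decay}.
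\end{proof}

\section{Conclusions}\label{sec:concl}

The supremum of the contraction exponents at the high-temperature fixed point equals the scale factor, in every dimension. For the zero-field Ising model, the temperatures from which tensor RG can reach this fixed point are exactly those above the critical one.

Several questions remain. We have not decided whether the endpoint bound $\|\delta A'\|\le C\|\delta A\|^L$ can hold. As $\kappa\to L$ the range of our local moves grows and $\eps_0$ shrinks. We have not estimated $\eps_0$, so the explicit neighborhood found in \cite{EKR} for general 2D tensors is not superseded. The first step in Theorem \ref{global} depends on the model and on the temperature. It would be interesting to find one map with a fixed scale factor whose basin contains the Ising tensors for all $\beta<\beta_c$. Finally, one may ask for analogues of both theorems at the low-temperature fixed point studied in \cite{KR2}.

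\appendix

\section{The Ising model as a tensor network}\label{app:ising}

The weight of the model is $\exp(\beta\sum_{\langle xy\rangle}\sigma_x\sigma_y+h\sum_x\sigma_x)$, with $\sigma_x=\pm1$. As in \cite{KR}, put $M_{\sigma0}=\sqrt{\cosh\beta}$ and $M_{\sigma1}=\sigma\sqrt{\sinh\beta}$, so that $e^{\beta\sigma\sigma'}=\sum_iM_{\sigma i}M_{\sigma'i}$. Splitting each bond weight in this way and summing over each spin are local moves. They give the network of the \emph{Ising tensor}
\[
A_{i_1\ldots i_{2d}}=\sum_{\sigma=\pm1}e^{h\sigma}\prod_{k=1}^{2d}M_{\sigma i_k}.
\]
Inserting the observable $\sigma_x$ changes only the tensor at $x$.

We use two known results. The first is due to Ding, Song and Sun \cite[Corollary 1.6]{DSS}, and rests also on \cite{ABF}. For $\beta<\beta_c$ there are $C,c>0$ such that, for every $N$ and every site-dependent field with values in $[-\infty,\infty]$,
\[
\langle\sigma_0\rangle^+_{[-N,N]^d}-\langle\sigma_0\rangle^-_{[-N,N]^d}\le Ce^{-cN}.
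\]
To deduce \eqref{SSM}, take the box of radius $N=r-1$ around $x$, and represent the boundary spins inside it by infinite fields. By the Markov property and monotonicity in the boundary condition, both magnetizations at $x$ lie between those for the $+$ and $-$ conditions outside the box. This proves part 2 of Theorem \ref{global}.

The second result is that, for $h=0$ and $\beta\ge\beta_c$, the infinite-volume state with free boundary conditions has
\begin{equation}\label{chi}
\sum_x\langle\sigma_0\sigma_x\rangle^{\rm free}=\infty.
\end{equation}
For $\beta=\beta_c$ see \cite{Simon} and \cite[Section 2.2]{DCT}. Griffiths' inequality extends it to larger $\beta$.

\section{Cluster expansion and sharpness}\label{app:cluster}

A \emph{polymer} $\gamma$ is a connected subgraph of the torus with at least one bond, and $|\gamma|$ is its number of vertices. The number of polymers with $k$ vertices through a given site is at most $b^k$, with $b=b(d)$. Let $A'$ be normalized. Expanding in the set of bonds with a nonzero index writes $Z(A',n)$ as a sum over families of vertex-disjoint polymers. The weight $w(\gamma)$ is homogeneous of degree $|\gamma|$ in $\delta A'$, and $|w(\gamma)|\le\|\delta A'\|^{|\gamma|}$.

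A \emph{cluster} $\mathcal X$ is a set of polymers with connected union, and $|\mathcal X|=\sum_{\gamma\in\mathcal X}|\gamma|$. The Koteck\'y-Preiss theorem \cite{KP} gives an $\eps_1=\eps_1(d)>0$ such that the following holds for $\|\delta A'\|\le\eps_1$. The partition function of the polymers contained in any set of sites $\Lambda$ is
\begin{equation}\label{KP}
\Xi(\Lambda)=\exp\sum_{\mathcal X\text{ in }\Lambda}\Phi(\mathcal X),
\qquad\text{with}\qquad
\sum_{\mathcal X\text{ through }x}|\Phi(\mathcal X)|\,e^{|\mathcal X|}\le1 .
\end{equation}
Here $\Phi(\mathcal X)$ depends only on the weights of the polymers of $\mathcal X$ and on which of them intersect. It is analytic in these weights and vanishes if one of them does. We decrease $\eps_1$ so that $e^2b\,\eps_1\le1$.

\subsection{Lower bound on the renormalized tensor}\label{app:lower}

We prove part 2 of Theorem \ref{main}. Let $\delta A$ have a single nonzero component, equal to $\eps$, with index $1$ on both legs along the first axis and $0$ on the others. Nonzero indices then form straight closed lines, so
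\[
Z(A,Ln)=(1+\eps^{Ln})^{(Ln)^{d-1}}.
\]
Let $A'$ satisfy \eqref{Z}. We may assume $\|\delta A'\|<\eps_1$. For $|z|\,\|\delta A'\|<\eps_1$ put
\[
F_n(z)=n^{-d}\log Z(A_*+z\,\delta A',n),
\]
with the logarithm given by \eqref{KP}. This is analytic and bounded by $1$ in modulus. A cluster with $|\mathcal X|<n$ cannot wrap around the torus, so such clusters contribute equally to $F_n$ and $F_{2n}$. All other clusters are $O(z^n)$. The Schwarz lemma gives
\[
|F_n(1)-F_{2n}(1)|\le2\,(\|\delta A'\|/\eps_1)^n.
\]
On the other hand, $\calN$ cancels in this difference. For $n$ such that \eqref{Z} holds for both $n$ and $2n$,
\[
\operatorname{Re}\big(F_n(1)-F_{2n}(1)\big)
=L^{d-1}\Big(\frac{\log(1+\eps^{Ln})}{n}-\frac{\log(1+\eps^{2Ln})}{2n}\Big)\ge\frac{\eps^{Ln}}{4n}.
\]
Taking $n$th roots and letting $n\to\infty$ gives $\|\delta A'\|\ge\eps_1\eps^L$. Only \eqref{Z} was used, so the bound also holds for transformations that are not made of local moves. \qed

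\subsection{Decay of correlations}\label{app:decay}

We prove part 3 of Theorem \ref{global}. Suppose that the zero-field Ising tensor has an RG transformation with $\|\delta A'\|\le\eps_1$. We will show that $\beta<\beta_c$.

An \emph{impurity} is a tensor that replaces finitely many tensors of a network and has the same external legs. A spin insertion is an impurity. In each round of moves, absorb into the impurity all groups that meet it, and perform the other moves. The result is an impurity in the new network. Thus two distant insertions $\sigma_0,\sigma_x$ become impurities on sets $D_1,D_2$ of the network of $A'$. By periodicity their diameters and norms are bounded independently of $x$. Their distance on a sufficiently large torus is $\ell\ge|x|/L-O(1)$.

Expand as before, and let $\Gamma$ consist of the impurity sites and the polymers attached to them. Each of $\langle\sigma_0\rangle$, $\langle\sigma_x\rangle$ and $\langle\sigma_0\sigma_x\rangle$ takes the form
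\[
\sum_\Gamma w(\Gamma)\,\varrho(\Gamma),\qquad
\varrho(\Gamma)=\exp\Big(-\sum_{\mathcal X\text{ meets }\Gamma}\Phi(\mathcal X)\Big).
\]
There are $O(b^k)$ graphs $\Gamma$ with $k$ vertices outside the impurities. For each of them $w(\Gamma)=O(\eps_1^k)$, and $\varrho(\Gamma)=O(e^k)$ by \eqref{KP}. Their total contribution is $O(e^{-k})$ in absolute value.

So, up to an error $O(e^{-\ell/3})$, we may keep only the terms of $\langle\sigma_0\sigma_x\rangle$ and of $\langle\sigma_0\rangle\langle\sigma_x\rangle$ that have fewer than $\ell/3$ such vertices in all. In both sums these terms are indexed by the same pairs $\Gamma_1\supset D_1$, $\Gamma_2\supset D_2$, at distance at least $\ell/3$ from each other. For these pairs $w(\Gamma_1\cup\Gamma_2)=w(\Gamma_1)w(\Gamma_2)$. Only clusters meeting both graphs prevent $\varrho$ from factorizing, so \eqref{KP} gives
\[
\varrho(\Gamma_1\cup\Gamma_2)=\varrho(\Gamma_1)\varrho(\Gamma_2)\big(1+O(\ell e^{-\ell/3})\big).
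\]
Hence $\langle\sigma_0\sigma_x\rangle-\langle\sigma_0\rangle\langle\sigma_x\rangle=O(\ell e^{-\ell/3})$, uniformly over all large tori on which the moves can be performed. On a torus $\langle\sigma_0\rangle=0$ by symmetry. By Griffiths' inequality, the two-point function on the torus dominates that of any box inside it with free boundary conditions. So $\langle\sigma_0\sigma_x\rangle^{\rm free}$ decays exponentially, and \eqref{chi} forces $\beta<\beta_c$. \qed

\section{Earlier work}\label{app:prior}

\subsection{Tensor RG}

Tensor RG began with the numerical method of Levin and Nave \cite{LN}. Gu and Wen \cite{GW} and Evenbly and Vidal \cite{EV} developed ways to remove the short loops that survive plain blocking. Our filtering step has the same purpose.

The rigorous theory, and the Hilbert-Schmidt setting used here, are due to Kennedy and Rychkov \cite{KR}. In \cite{KR2} they made their map analytic and treated low temperatures. Ebel's 3D map \cite{Ebel} replaces a cube of tensors by another cube with the same contraction, following an unpublished idea of Kennedy. That is a local move in our sense. The computer-assisted work \cite{EKR} gives explicit basins for general 2D tensors and for the Ising and XY models. The XY model has continuous spins and is not covered by Theorem \ref{global}.

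Our labels play the role of the sectors of \cite{EKR}. Moving powers of $\eps$ across a bond is already essential in \cite{KR}, and Lemma \ref{lem:reweight} is a systematic version of it.

\subsection{RG under mixing conditions}

Summing over blocks of spins in finitely many layers under a mixing condition goes back to Olivieri and Picco \cite{OP}. Haller and Kennedy \cite{HK} and Bertini, Cirillo and Olivieri \cite{BCO} used such expansions to control block-spin transformations. Arz \cite{Arz} studies convergence of the Ising model to trivial fixed points away from criticality by a cluster representation. These works concern spin measures and Hamiltonians rather than Hilbert-Schmidt bounds on a renormalized tensor. Layered local sampling, as in Proposition \ref{prop:sample}, also appears in the preparation of quantum Gibbs states by Brand\~ao and Kastoryano \cite{BK}. The input that lets us reach $\beta_c$ is the correlation inequality of \cite{DSS}.

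\subsection{Other techniques}

The counterterms of Proposition \ref{prop:filter} are in the spirit of the extraction of small polymers in constructive RG \cite{BY}. Averaging over shifted grids, and choosing a cheap cut by the pigeonhole principle, are standard in approximation algorithms \cite{HM,Baker}. The lattice property of minimizers used in Lemma \ref{lem:shift} is a basic fact about submodular functions \cite{Topkis}.

\end{document}
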